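# A short proof of discrepancy minimization in input-sparsity time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Li, Song and Weinstein showed that every real $m\times n$ matrix $A$ can be colored with discrepancy $O(\log n\,\log^{3/2}m)\cdot\operatorname{herdisc}(A)$ in time $\tilde O(\operatorname{nnz}(A)+n^{2.53})$. We give a short, self-contained proof of a stronger statement: discrepancy $O(\sqrt{\log m\log n})\cdot\operatorname{herdisc}(A)$ in time $\tilde O(\operatorname{nnz}(A)+n^\omega)$. The algorithm is a random walk with $O(\log^2 n)$ steps. It uses no eigenvectors, leverage scores, partial-coloring phases or dynamic data structures.

## 1. Introduction

For $A\in\mathbb R^{m\times n}$, let $\operatorname{disc}(A)=\min_{x\in\{\pm1\}^n}\|Ax\|_\infty$. The hereditary discrepancy $\operatorname{herdisc}(A)$ is the largest discrepancy of a matrix formed by a subset of the columns of $A$. We write $\operatorname{nnz}(A)$ for the number of nonzero entries. The notation $\tilde O$ hides polylogarithmic factors in $m$, $n$ and the inverse failure probability.

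Let $\omega\ge2$ be any constant such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. Let $\omega(1,1,a)$ be the corresponding exponent for multiplying an $n\times n$ matrix by an $n\times n^a$ matrix. We reprove the following theorem.

**Theorem A** (Deng, Li, Song and Weinstein [7]). *For every $a\in[0,1]$, a randomized algorithm finds $x\in\{\pm1\}^n$ with*
$$\|Ax\|_\infty=O\big(\operatorname{herdisc}(A)\,\log n\,\log^{3/2}m\big)$$
*in time $\tilde O\big(\operatorname{nnz}(A)+n^\omega+n^{2+a}+n^{1+\omega(1,1,a)-a}\big)$.*

In [7] this time is evaluated as $\tilde O(\operatorname{nnz}(A)+n^{2.53})$, or $\tilde O(\operatorname{nnz}(A)+n^3)$ without fast matrix multiplication. The exponent cannot fall below $2.5$, whatever the value of $\omega$.

### Previous work

Let $\Delta$ be the maximum of $|\det M|^{1/k}$ over all $k\ge 1$ and all $k\times k$ submatrices $M$ of $A$. Lovász, Spencer and Vesztergombi [13] proved that
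$$\Delta\le 2\operatorname{herdisc}(A).\tag{1}$$
Their short proof is recalled in the appendix.

Bansal [4] gave the first polynomial-time algorithm with a hereditary guarantee, $O(\log(mn))\cdot\operatorname{herdisc}(A)$. Jiang and Reis [9] sharpened this to $O(\Delta\sqrt{\log m\log n})$. Both algorithms solve polynomially many semidefinite programs.

Larsen [12] avoided semidefinite programming and obtained the guarantee of Theorem A in time $\tilde O(mn^2+n^3)$, using the walk of Lovett and Meka [14]. The proof of Theorem A in [7] accelerates each part of Larsen's algorithm. To my knowledge it is the only previous proof, and it gives the best previous running time for this guarantee.

Fast algorithms are also known for Spencer's setting [8] and for the Komlós setting [1, 3]. Their guarantees depend on the size of the entries or on the column norms, rather than on hereditary discrepancy.

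### What is new

**Theorem 1.** *Given $A\in\mathbb R^{m\times n}$ with $m,n\ge2$, and $\delta\in(0,1/2]$, a randomized algorithm outputs $x\in\{\pm1\}^n$ such that, with probability at least $1-\delta$,*
$$\|Ax\|_\infty=O\big(\Delta\sqrt{\log m\log n}\big)=O\big(\operatorname{herdisc}(A)\sqrt{\log m\log n}\big).$$
*Its worst-case running time is $O\big((\operatorname{nnz}(A)+n^\omega)\log^5(mn)\log(1/\delta)\big)$.*

Both bounds are at most those of Theorem A, so Theorem A follows for every $a$. Schoolbook multiplication gives the combinatorial $\tilde O(\operatorname{nnz}(A)+n^3)$ version. The bound of [2] gives $\tilde O(\operatorname{nnz}(A)+n^{2.372})$, and every improvement in $\omega$ carries over. If $\omega$ is instead read as an infimum, then $n^\omega$ means $n^{\omega+o(1)}$ in both theorems.

The idea is as follows. At a point $x\in[-1,1]^n$, scale column $j$ of $A$ by the distance $d_j=1-|x_j|$ to the boundary. Then all rows can be made short by projecting out at most $\frac12\sum_j d_j^2$ of them, chosen greedily. This number is at most half of the potential $\sum_j\sqrt{d_j}$. A large random step in the remaining directions therefore shrinks the potential geometrically. There are so few steps that each projection can be computed from scratch.

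| Ingredients of the proof in [7] | Replacement here |
|---|---|
| Eigenvalue lower bound and a robust analysis of approximate eigendecompositions | Greedy choice and one use of Cauchy–Binet |
| Implicit leverage scores, sparse subspace embeddings, matrix concentration | Uniform sampling and linearity of expectation |
| Partial-coloring phases with linearly many steps, and a boundary search | One walk of $O(\log^2n)$ steps with one potential |
| Lazy-update data structure and rectangular matrix multiplication | Not needed |

**Credit for ideas.**

- Projecting until all rows are short, while halving the set of long rows, is due to Larsen [12].
- Testing row lengths with a Gaussian sketch [10] is as in [7].
- The weighted Cauchy–Binet estimate appears in [15, Lemma 3.2] and [9].
- The sampling argument is in the style of Clarkson [6] and of Karger, Klein and Tarjan [11]. Recursive Gram–Schmidt is standard.
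- Steps scaled by $1-|x_j|$, and their analysis through $\sqrt{1-|x_j|}$, come from the polarizing random walks that Chattopadhyay, Hatami, Hosseini and Lovett [5] introduced for pseudorandom generators.

The analysis in [5] requires every coordinate of a step to have noticeable variance, and a projection can destroy this. The new point is that Lemma 2 below lets the potential pay for the lost variance.

### Conventions

As in [7, 12], we count exact operations on real numbers, including square roots and random samples. The matrix is given as a list of its nonzero entries. We assume $A\neq0$ and discard zero rows, so that $1\le m\le\operatorname{nnz}(A)$.

The rows of $A$ are $a_1,\dots,a_m\in\mathbb R^n$, and $\|\cdot\|$ is the Euclidean norm. For $d\in[0,1]^n$ we always write
$$D=\operatorname{diag}(d),\qquad b_i=Da_i.$$
The algorithm has a threshold $\tau>0$. Its correctness requires $\tau\ge3\Delta$, but its time bound holds for every $\tau$. We choose $\tau$ at the end.

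## 2. Greedy scanning

To *scan* a list of vectors into a subspace $V\subseteq\mathbb R^n$, go through the list in order. Whenever the current vector is at distance more than $\tau$ from the current $V$, *accept* it and enlarge $V$ to the span of $V$ and that vector.

**Lemma 2.** *Let $\tau\ge3\Delta$. Starting from $V=\{0\}$, scanning any list of vectors from $\{b_1,\dots,b_m\}$ accepts at most $\|d\|^2/2$ of them.*

*Proof.* Suppose $k\ge1$ vectors are accepted. They are linearly independent. Let $S$ be their index set and $B$ the $k\times n$ matrix having them as rows. The Gram determinant $\det(BB^\top)$ is the product of the squared distances from each accepted vector to the span of the earlier ones. By the Cauchy–Binet formula and $k!\ge(k/e)^k$,
$$\tau^{2k}<\det(BB^\top)=\sum_{|J|=k}\det(A_{S,J})^2\prod_{j\in J}d_j^2\le\Delta^{2k}\,\frac{\|d\|^{2k}}{k!}\le\Big(\frac{e\Delta^2\|d\|^2}{k}\Big)^k.$$
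Hence $k<e\|d\|^2/9\le\|d\|^2/2$. ∎

**Lemma 3.** *If $V$ is represented by an orthonormal basis, then a list of $2n$ vectors can be scanned into $V$ in time $O(n^\omega\log n)$.*

*Proof.* Let the list form the rows of $X$ and the basis form the rows of $U$. Replace $X$ by $X-(XU^\top)U$. This projects the list onto $V^\perp$ and reduces the task to the case $V=\{0\}$. The basis vectors found afterwards are appended to $U$.

A single vector is scanned by comparing its norm with $\tau$, and normalizing it if it is accepted. For a list of $s\ge2$ vectors, scan the first half recursively. Then project the second half, as above, against the basis vectors just found, and scan it recursively.

Since $s\le 2n$, this projection takes $O(n/s)$ products of $s\times s$ matrices, at cost $O(ns^{\omega-1})=O(sn^{\omega-1})$. The list sizes at each level of the recursion sum to at most $2n$. So each of the $O(\log n)$ levels costs $O(n^\omega)$. ∎

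## 3. Making all rows short

Scanning all $m$ rows would be too slow, so we scan random samples. Let $r$ be a positive integer.

> **Project$(d)$.** Set $V=\{0\}$ and $R=\{1,\dots,m\}$. Repeat the following round $r$ times, stopping early if $R$ is empty.
>
> (a) Draw $2n$ independent uniform indices $i\in R$, and scan the corresponding vectors $b_i$ into $V$. Let $P$ be the orthogonal projection onto $V^\perp$.
>
> (b) Draw an $r\times n$ matrix $G$ of independent standard Gaussians. Delete from $R$ every $i$ with $\|GPb_i\|^2\le4r\tau^2$.
>
> Return $P$.

Step (a) costs $O(n^\omega\log n)$ by Lemma 3. Step (b) costs $O(rn^2+r\operatorname{nnz}(A))$ if we form $GP$ first. The total time is therefore
$$O\big(r^2(\operatorname{nnz}(A)+n^2)+rn^\omega\log n\big).\tag{2}$$

Call $P$ *good* if $\|Pb_i\|\le8\tau$ for all $i$.

**Lemma 4.** *Let $\tau\ge3\Delta$ and $d\in[0,1]^n$. The output of* Project$(d)$ *always satisfies $\operatorname{tr}(I-P)\le\|d\|^2/2$. It is good with probability at least $1-m(r+1)2^{-r}$.*

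*Proof.* The rounds together form one scan starting from $\{0\}$. So Lemma 2 gives
$$\operatorname{tr}(I-P)=\dim V\le\|d\|^2/2\le n/2.$$

Condition on the state at the start of a round. Let $p_s$ be the fraction of $i\in R$ for which $b_i$ is at distance more than $\tau$ from $V$, once $s$ of this round's draws have been scanned. The sequence $p_s$ is nonincreasing. Given the first $s$ draws, the next is accepted with probability $p_s$. At most $n/2$ draws are accepted, so
$$2n\,\mathbb E p_{2n}\le\sum_{s=0}^{2n-1}\mathbb E p_s\le n/2.$$
Thus after step (a), the expected fraction of $i\in R$ with $\|Pb_i\|>\tau$ is at most $1/4$.

In step (b), given $P$, the variable $\|GPb_i\|^2$ is distributed as $\|Pb_i\|^2Q$, where $Q$ is chi-squared with $r$ degrees of freedom. This has two consequences.

- If $\|Pb_i\|\le\tau$, then $i$ survives with probability at most $\Pr[Q>4r]\le1/4$, by Markov's inequality.
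- If $\|Pb_i\|>8\tau$, then $i$ is deleted with probability at most
$$\Pr[Q\le r/16]\le e^{r/2}\,\mathbb E e^{-8Q}=(e/17)^{r/2}\le2^{-r}.$$

By the first point, each round multiplies the expected size of $R$ by at most $\frac14+\frac14$. So $R$ ends up empty, except with probability at most $m2^{-r}$.

By the second point, except with probability at most $mr2^{-r}$, every deleted index satisfies $\|Pb_i\|\le8\tau$ when it is deleted. This inequality persists because $V$ only grows. ∎

## 4. The walk

Set
$$\varepsilon=\big(2\ln(8n^2)\big)^{-1/2},\qquad T=\lceil32\,\varepsilon^{-2}\ln(10n)\rceil,$$
and let $r$ be the least positive integer with $Tm(r+1)2^{-r}\le1/10$. Then $T=O(\log^2n)$ and $r=O(\log(mn))$.

> **Walk.** Set $x=0$. Repeat the following step $T$ times.
>
> 1. Set $d_j=1-|x_j|$ for all $j$, and compute $P=$ Project$(d)$.
> 2. Draw a uniform $g\in\{\pm1\}^n$. Set $z=\varepsilon Pg$ if $\|\varepsilon Pg\|_\infty\le1$, and $z=0$ otherwise.
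> 3. Replace $x$ by $x+Dz$.
>
> Return $\operatorname{sign}(x)$, where $\operatorname{sign}(0)=1$.

The walk stays in $[-1,1]^n$, since $|x_j+d_jz_j|\le|x_j|+d_j=1$. Given $x$ and $P$, the vector $z$ is an odd function of $g$, so its distribution is symmetric.

Call a random variable $Y$ *$\sigma$-subgaussian* if $\mathbb Ee^{\lambda Y}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. Markov's inequality then gives $\Pr[|Y|>u]\le2e^{-u^2/(2\sigma^2)}$. For fixed $v$, the variable $\langle v,g\rangle$ is $\|v\|$-subgaussian, because $\cosh t\le e^{t^2/2}$.

**Lemma 5.** *If $\tau\ge3\Delta$, then with probability at least $7/10$ the walk returns a coloring of discrepancy $O\big(\tau\sqrt{\log(2m)\log n}\big)$.*

*Proof.* **The walk approaches a vertex.** Let $\Phi=\sum_j\sqrt{d_j}$. Consider one step, conditioned on the past and on $P$. Primes denote values after the step.

The coordinate $(Pg)_j=\langle Pe_j,g\rangle$ has second moment $\|Pe_j\|^2=P_{jj}\le1$ and is $1$-subgaussian. Therefore
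$$\Pr\big[\|\varepsilon Pg\|_\infty>1\big]\le2n\,e^{-1/(2\varepsilon^2)}=\frac1{4n}.$$
Since $(Pg)_j^2\le\|g\|^2=n$ always, it follows that
$$\mathbb Ez_j^2\ge\varepsilon^2\big(P_{jj}-\tfrac14\big).\tag{3}$$

Let $s_j=\operatorname{sign}(x_j)$. Then $d_j'\le1-s_jx_j'=d_j(1-s_jz_j)$. For $|u|\le1$,
$$\Big(\frac{\sqrt{1-u}+\sqrt{1+u}}2\Big)^2=\frac{1+\sqrt{1-u^2}}2\le1-\frac{u^2}4\le\Big(1-\frac{u^2}8\Big)^2.$$
By the symmetry of $z_j$, we get
$$\mathbb E\sqrt{d_j'}\le\sqrt{d_j}\,\big(1-\tfrac18\mathbb Ez_j^2\big).\tag{4}$$

Lemma 4 and $0\le d_j\le1$ give the key estimate
$$\sum_j\sqrt{d_j}\,(1-P_{jj})\le\operatorname{tr}(I-P)\le\frac12\sum_jd_j^2\le\frac\Phi2.$$
Hence $\sum_j\sqrt{d_j}\,(P_{jj}-\frac14)\ge\Phi/4$. Summing (4) over $j$ and using (3), we obtain
$$\mathbb E\Phi'\le\big(1-\varepsilon^2/32\big)\Phi.$$

Initially $\Phi=n$, so its final expectation is at most $ne^{-T\varepsilon^2/32}\le1/10$. With probability at least $9/10$, the final point therefore has $\Phi\le1$. Every entry of $A$ has absolute value at most $\Delta$, so in that case
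$$\|A(\operatorname{sign}(x)-x)\|_\infty\le\Delta\sum_jd_j\le\Delta\Phi\le\tau.\tag{5}$$

**The row sums stay small.** By Lemma 4 and the choice of $r$, all $T$ projections are good with probability at least $9/10$.

Fix a row $i$. A step changes $\langle a_i,x\rangle$ by $\langle a_i,Dz\rangle=\langle b_i,z\rangle$, which is either $0$ or $\varepsilon\langle Pb_i,g\rangle$. Let $Y_t$ be this change in step $t$ if that step's projection is good, and let $Y_t=0$ otherwise. Conditioned on the past and on a good $P$, symmetry gives
$$\mathbb Ee^{\lambda Y_t}=\mathbb E\cosh(\lambda Y_t)\le\mathbb E\cosh\big(\lambda\varepsilon\langle Pb_i,g\rangle\big)\le e^{\lambda^2(8\tau\varepsilon)^2/2}.$$
The final bound also holds when $P$ is not good, since then $Y_t=0$.

Taking conditional expectations one step at a time shows that $Y_1+\dots+Y_T$ is $8\tau\varepsilon\sqrt T$-subgaussian. Its absolute value therefore exceeds
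$$\beta=8\tau\varepsilon\sqrt{2T\ln(20m)}$$
with probability at most $1/(10m)$. Since $\varepsilon^2T=O(\log n)$, we have $\beta=O\big(\tau\sqrt{\log(2m)\log n}\big)$.

By a union bound, with probability at least $7/10$, inequality (5) holds, all projections are good, and all $m$ of these sums have absolute value at most $\beta$. The sums are then the entries of $Ax$, so $\|A\operatorname{sign}(x)\|_\infty\le\beta+\tau$. ∎

**Proof of Theorem 1.** Let $\alpha=\max_{i,j}|A_{ij}|$. By Hadamard's inequality, $\alpha\le\Delta\le\alpha\sqrt n$. So one of the thresholds
$$\tau=3\alpha\,2^\ell,\qquad \ell=0,1,\dots,\lceil\log_2n\rceil,$$
lies in $[3\Delta,6\Delta]$.

Run the walk independently $\lceil\log_2(1/\delta)\rceil$ times for each threshold. Evaluate each coloring in time $O(\operatorname{nnz}(A))$ and output the best one. Lemma 5 and (1) give the discrepancy bound with probability at least $1-\delta$.

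The running time is dominated by the $O(T\log n\log(1/\delta))$ calls to Project. By (2), it is
$$O\big((\operatorname{nnz}(A)+n^\omega)\log^5(mn)\log(1/\delta)\big).\qquad∎$$

## Appendix: the classical inequality (1)

This is the argument of [13]. Let $h=\operatorname{herdisc}(A)$, and let $M$ be an invertible $k\times k$ submatrix of $A$.

Take $y\in2^{-t}\mathbb Z^k$ with $t\ge1$, and let $J$ be the set of positions where $2^ty$ is odd. By the definition of $h$, some $\chi\in\{0,\pm1\}^k$ with support exactly $J$ satisfies $\|M\chi\|_\infty\le h$. Then $y+2^{-t}\chi\in2^{-(t-1)}\mathbb Z^k$. Repeating this, we reach $w\in\mathbb Z^k$ with
$$\|M(y-w)\|_\infty\le h\,(2^{-t}+\dots+2^{-1})\le h.$$

Let $K=M^{-1}[-h,h]^k$. The closed set $\mathbb Z^k+K$ contains every dyadic point, so it is all of $\mathbb R^k$. Therefore $1\le\operatorname{vol}(K)=(2h)^k/|\det M|$. ∎
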